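\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Overdetermined problems without uniform ellipticity]{Overdetermined problems for non-uniformly elliptic fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Serrin's symmetry theorem for $C^1$ viscosity solutions of rotationally invariant fully nonlinear equations whose ellipticity with respect to each eigenvalue $\mu$ of the Hessian may decay like $\mu^{-2}$. This class includes the special Lagrangian equation with any phase. We show that the exponent $2$ is optimal in every dimension.
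\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much ellipticity is needed in Serrin's theorem on overdetermined boundary value problems \cite{Se}. We consider the problem
\begin{equation}\label{princ}
\left\{
\begin{array}{rclcl}
F(D^2u,|Du|,u)&=&0&\mbox{ in }&\Omega,\\
u&>&0&\mbox{ in }&\Omega,\\
u&=&0&\mbox{ on }&\partial\Omega,\\
|Du|&=&c_0&\mbox{ on }&\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with $C^1$ boundary, $c_0\ge0$, and $F$ is defined on $\Sn\times[0,\infty)^2$, where $\Sn$ denotes the symmetric $n\times n$ matrices. Solutions are always viscosity solutions.

Serrin showed that, for the Laplacian and for a class of quasilinear operators, a classical solution can exist only in a ball. For equations built on the elementary symmetric functions of the Hessian we refer to \cite{Re,BNST}, and for Pucci operators close to the Laplacian to \cite{BD}. Silvestre and Sirakov \cite{SS} proved the theorem for rotationally invariant, uniformly elliptic equations $F(D^2u,|Du|)+f(u)=0$ with $F$ continuously differentiable in the matrix variable. Very recently Sirakov \cite{Si} removed the differentiability of $F$, for solutions which are $C^2$ near the boundary. G\'alvez and Mira \cite{GM} need no ellipticity, but treat real analytic solutions in simply connected planar domains. In the general results of \cite{SS,Si} the equation is uniformly elliptic, either by hypothesis or because the solution has bounded second derivatives.

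Our aim is to remove uniform ellipticity without assuming any bound on $D^2u$. We keep the invariance under rotations:
\begin{itemize}
\item[(H1)] $F(M,p,s)=\FF(\mu_1,\dots,\mu_n,p,s)$, where $\mu_1\le\dots\le\mu_n$ are the eigenvalues of $M$, and $\FF$ is symmetric in its first $n$ variables.
\end{itemize}
The ellipticity constants are now allowed to depend on the corresponding eigenvalue:
\begin{itemize}
\item[(H2)] $\FF$ is locally Lipschitz, and there are numbers $\lambda>0$, $k\ge0$ and a continuous function $\Lambda$ on $\R$ such that, almost everywhere and for each $i$,
\[
\frac{\lambda}{1+\mu_i^2}\le\frac{\partial\FF}{\partial\mu_i}\le\Lambda(\mu_i),\qquad
\Big|\frac{\partial\FF}{\partial p}\Big|+\Big|\frac{\partial\FF}{\partial s}\Big|\le k .
\]
\end{itemize}
The growth of $\Lambda$ is arbitrary, and we assume no convexity, homogeneity or continuous differentiability of $F$. Our main result is the following.

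\begin{theo}\label{main}
Assume (H1) and (H2). If \eqref{princ} has a solution $u\in C^1(\ov\Omega)$, then $\Omega$ is a ball and $u$ is radial.
\end{theo}

By truncation, it is enough that (H2) hold on bounded sets of $(p,s)$. Solutions of uniformly elliptic equations in $C^2$ domains belong to $C^1(\ov\Omega)$, see \cite[Proposition 2.1]{SS}, so Theorem \ref{main} contains the symmetry theorems of \cite{SS,Si} for uniformly elliptic operators. It also applies to
\[
g(\mu_1)+\dots+g(\mu_n)=f(u,|Du|)
\]
whenever $f$ is locally Lipschitz, $g\in C^1(\R)$ and $(1+t^2)g'(t)\ge\lambda$. One may take $g(t)=t+t^3$ or $g(t)=\sinh t$. The choice $g(t)=\arctan t$ gives the special Lagrangian operator of Harvey and Lawson \cite{HL}, with no restriction on the phase $f$.

The special Lagrangian equation has $C^1$ solutions with unbounded Hessian \cite{NV}, and along such a solution it is not uniformly elliptic. The difficulty is then more basic than the failure of Serrin's corner lemma, which is the issue in \cite{SS,Si}. The usual strong comparison principle and Hopf lemma cannot be applied to the solution and its reflection. The versions in \cite{CLN}, for instance, require one of the two functions to be smooth.

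Our second theorem shows that the special Lagrangian operator lies exactly at the threshold.

\begin{theo}\label{sharp}
Let $n\ge2$ and $\beta>2$. There is an operator $F$ which satisfies (H1), is Lipschitz continuous in all its variables, and obeys
\[
\frac{\lambda}{(1+\mu_i^2)^{\beta/2}}\le\frac{\partial\FF}{\partial\mu_i}\le\frac{\Lambda}{(1+\mu_i^2)^{\beta/2}}
\]
with constants $\Lambda\ge\lambda>0$, such that \eqref{princ} has a solution $u\in C^1(\ov\Omega)$, with $c_0>0$, in a $C^2$ domain which is not a ball.
\end{theo}

Solutions of the special Lagrangian equation may even fail to be $C^1$, see \cite{MS}. For this equation with constant phase, and more generally under a monotonicity condition, we need no regularity in the interior.

\begin{theo}\label{cont}
Assume (H1), (H2) and $c_0>0$, and let $F(M,p,s)$ be independent of $p$ and nonincreasing in $s$. If \eqref{princ} has a solution $u\in C(\ov\Omega)$ which is $C^1$ in a neighborhood of $\partial\Omega$ in $\ov\Omega$, then $\Omega$ is a ball and $u$ is radial.
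\end{theo}

We close with an outline of the proofs. In Section \ref{sect-reg} we linearize the equation on the graph of the gradient, using barriers that depend on both $x$ and $Du$. This combines Bernstein's method with the doubling of variables \cite{IL,CIL}. It is suggested by the fact that special Lagrangian gradient graphs are minimal submanifolds \cite{HL}. In Section \ref{sect-planes} we move simultaneously all the planes tangent to a shrinking ball, as in the work of Chow and Gulliver \cite{CG}. At the critical position this forces $Du$ to be radial, with respect to the point of tangency, wherever $u$ touches its reflection. With this extra information we obtain a strong comparison principle in Section \ref{sect-contact}. Section \ref{sect-corner} treats the corner situation. As in \cite{Si}, the contradiction there involves only first derivatives, but we do not use the hodograph transform. Theorems \ref{main} and \ref{cont} are proved in Section \ref{sect-proofs}, and Theorem \ref{sharp} in Section \ref{sect-example}.

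\section{Regularity and linearization}\label{sect-reg}

Until the end of Section \ref{sect-proofs} we assume (H1) and (H2), and $u$ is a solution as in Theorem \ref{main} or Theorem \ref{cont}, extended by zero to $\R^n$. We fix $t_*\in(0,\infty]$ such that $u$ is $C^1$ on
\[
\Omega_*=\{x\in\ov\Omega:\ u(x)<t_*\}.
\]
For Theorem \ref{main} we take $t_*=\infty$, so that $\Omega_*=\ov\Omega$. A \emph{reflection of $u$} is the composition of $u$ with a reflection across a hyperplane. By (H1), it solves the equation where it is positive.

\subsection{The boundary condition}
We need a $C^1$ extension $U$ of $u|_{\ov\Omega}$ across $\partial\Omega$. If $c_0=0$ we take $U=u$. If $c_0>0$, let $U_0$ be any $C^1$ extension. Just outside $\ov\Omega$ we have $U_0<0$ and $|DU_0|\ge c_0-m(-U_0)$, for some modulus of continuity $m$. There we set $U=U_0-\frac2{c_0}\int_0^{-U_0}m$. In a small neighborhood of $\ov\Omega$, to which we restrict $U$, we then have
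\[
u=U^+,\qquad U<0\ \mbox{ and }\ |DU|\ge c_0\ \mbox{ outside }\ov\Omega.
\]

\begin{lemma}\label{bdry}
Let $c_0>0$, and let $v$ be $u$ or a reflection of $u$. Let $q$ be the gradient of a $C^1$ function touching $v$ from below at $y$. Assume that $U$ is $C^1$ near $x$, and that for some $\kappa>0$
\[
U(x)-v(y)=\kappa\big(|DU(x)|^2-c_0^2\big),\qquad |q|>|DU(x)|.
\]
Then $x\in\Omega$ and $v(y)>0$.
\end{lemma}

\begin{proof}
If $x\notin\Omega$, then $|DU(x)|\ge c_0$ and $U(x)\le0$, so the identity gives $v(y)=0$. If $x\in\Omega$ and $v(y)=0$, it gives $|DU(x)|>c_0$. In both cases $v(y)=0$ and $|q|>c_0$. This is impossible, since $v(y+h)\le(c_0+o(1))|h|$ at every zero $y$ of $v$.
\end{proof}

\begin{lemma}\label{zero}
If $c_0=0$, then $F(0,0,0)<0$, and $F(D^2u,|Du|,u)\le0$ in the whole of $\R^n$.
\end{lemma}

\begin{proof}
Suppose $F(0,0,0)\ge0$. Take a ball $B_r(z)\subset\Omega$ touching $\partial\Omega$, and let $\phi=\delta(e^{-a|x-z|^2}-e^{-ar^2})$. On the set $\|M\|\le1$ the operator $F$ is uniformly elliptic. Hence, for $a$ large and then $\delta$ small, $F(D^2\phi,|D\phi|,s)>0$ in $B_r(z)\setminus B_{r/2}(z)$ whenever $0\le s\le\phi$, and $\phi\le u$ on the boundary of this annulus. It follows that $\phi\le u$ in the annulus, which contradicts $c_0=0$.

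Now suppose that a quadratic polynomial $\phi$ touches $u$ from below at $x_0\notin\Omega$, with $F(D^2\phi,0,0)>0$. We may assume that the touching is strict and that $D^2\phi$ is invertible. For small $h$, the function $u-\phi(\cdot-h)$ has a local minimum at a point $x_h$ close to $x_0$, and the equation shows that $x_h\notin\Omega$. Thus $D\phi(x_h-h)=0$, that is, $x_h=x_0+h$. So $u$ vanishes near $x_0$. Then $D^2\phi\le0$, which contradicts $F(0,0,0)<0$.
\end{proof}

\subsection{Two matrix inequalities}
We write $M[\xi]=M\xi\cdot\xi$ and
\[
\Theta(M)=\sum_{i=1}^n\arctan\mu_i(M).
\]
Given $X\in\Sn$ and a quadratic form $\mathcal H(\xi,\pi)$ on $\R^n\times\R^n$, we denote by $\tr_X\mathcal H$ the trace of $\mathcal H$ on the graph of $X$. If the $\xi_i$ are orthonormal eigenvectors of $X$ with eigenvalues $\mu_i$, then
\[
\tr_X\mathcal H=\sum_{i=1}^n\frac{\mathcal H(\xi_i,\mu_i\xi_i)}{1+\mu_i^2}.
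\]
In particular, for every $X$ and every unit vector $e$,
\begin{equation}\label{one}
\tr_X\big((e\cdot\xi)^2+(e\cdot\pi)^2\big)=1.
\end{equation}
The following estimate is uniform in $X$ and $Y$. Its proof is in the Appendix.

\begin{prop}\label{phase}
Let $W$ be a subspace of $\R^n$, and let $L$ be a quadratic form on $\R^n\times W$ with $L(0,\cdot)$ positive definite. Set
\[
L^*(\xi,\pi)=\max_{z\in W}\big(2\pi\cdot z-L(\xi,z)\big).
\]
Assume that $\|L^*\|\le1/4$ and that $X[\xi+z]-Y[\xi]\le L(\xi,z)$ on $\R^n\times W$. Then
\[
\Theta(Y)-\Theta(X)\ge\tr_XL^*-C_n\|L^*\|^2 .
\]
\end{prop}

To pass from $\Theta$ to $F$, we must know that the large eigenvalues do not decrease.

\begin{lemma}\label{noloss}
Let $\tau\ge1$, $0<\eps\le1$ and $Y\ge X-\tau\eps I$. Assume that for each real $\mu$ with $|\mu|\ge\tau$ there is a matrix $S$ such that
\begin{equation}\label{Stest}
X[S\xi]-Y[\xi]\le\mu\big(|S\xi|^2-|\xi|^2\big)\qquad\mbox{for all }\xi\in\R^n.
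\end{equation}
Then, with $C$ depending only on $n$, $\tau$ and $\Lambda$,
\[
F(Y,p,s)-F(X,p,s)\ge\lambda\big(\Theta(Y)-\Theta(X)\big)-C\eps .
\]
\end{lemma}

\begin{proof}
Inequality \eqref{Stest} says that $Y-\mu I\ge S^t(X-\mu I)S$. For $\mu=\mu_i(X)$, the right-hand side is nonnegative on a subspace of codimension at most $i-1$. Hence $\mu_i(Y)\ge\mu_i(X)$ whenever $|\mu_i(X)|\ge\tau$. An eigenvalue which decreases from $X$ to $Y$ therefore stays in $[-2\tau,\tau]$, and it decreases by at most $\tau\eps$. The conclusion follows, since the derivative of $\FF-\lambda\sum_j\arctan\mu_j$ with respect to $\mu_i$ lies in $[0,\Lambda(\mu_i)]$.
\end{proof}

\subsection{Barriers which depend on the gradient}
We use the theorem of sums \cite[Theorem 3.2]{CIL} in the following form. Let $u_1$ be a subsolution near $x$ and $u_2$ a supersolution near $y$. Let $\Gamma\in C^2$, and assume that $u_1(\tilde x)-u_2(\tilde y)-\Gamma(\tilde x,\tilde y)$ has a local maximum at $(x,y)$. Then for each $\delta>0$ there are $X,Y\in\Sn$ such that
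\begin{gather}
F(X,|D_x\Gamma|,u_1(x))\ge0\ge F(Y,|D_y\Gamma|,u_2(y)),\label{sums1}\\
X[\dot x]-Y[\dot y]\le D^2\Gamma[(\dot x,\dot y)]+\delta\big(|\dot x|^2+|\dot y|^2\big)\qquad\mbox{for all }\dot x,\dot y\in\R^n.\label{sums2}
\end{gather}

Let $v$ be a reflection of $u$, and let $\eta(y,P)$ be a smooth function with $D_P^2\eta>0$. For $\eps>0$, in the region where $U$ is $C^1$, we set
\begin{equation}\label{Xi}
x=y+\eps D_P\eta,\qquad \Xi(y,P)=U(x)-v(y)-\eps\big(P\cdot D_P\eta-\eta\big).
\end{equation}
As $\eps\to0$, uniformly on compact sets and independently of $v$,
\begin{equation}\label{expand}
\Xi(y,P)=U(y)-v(y)+\eps\Big(\eta(y,P)+D_P\eta(y,P)\cdot(DU(y)-P)\Big)+o(\eps).
\end{equation}
By convexity, the coefficient of $\eps$ is at most $\eta(y,DU(y))$, with equality only for $P=DU(y)$.

In the variables $(x,y)$ we have $\Xi=U(x)-v(y)-\Gamma(x,y)$, where $\Gamma=\eps\eta^*(y,(x-y)/\eps)$ and $\eta^*$ is the local Legendre transform of $\eta$ in $P$. Thus, at a local maximum of $\Xi$, we have $P=D_x\Gamma=DU(x)$, and $v$ is touched from below at $y$ by a function with gradient
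\[
q=-D_y\Gamma=P+\eps D_y\eta .
\]

\begin{prop}\label{lin}
For each $B\ge1$ there is a constant $C_B$ with the following property. Let $\Xi$ have a local maximum at $(y,P)$, with $x\in\Omega$ and $v$ a supersolution near $y$. Assume that at this point $\eps(1+\|D^2\eta\|)^2\le1/4$ and
\begin{equation}\label{Bhyp}
D^2\eta[(\xi,\pi)]\ge\frac{|\pi|^2}{B}-B|\xi|^2,\qquad |D_y\eta|\le B,\qquad |u(x)-v(y)|\le B\eps .
\end{equation}
Then there is $X\in\Sn$ such that $\tr_XD^2\eta\le C_B$ and
\[
F(X,|P|,u(x))\ge0\ge F(X-2B\eps I,|q|,v(y)).
\]
\end{prop}

\begin{proof}
Let $L_0(\xi,z)=D^2\Gamma[(\xi+z,\xi)]$. By Legendre duality $L_0^*=\eps D^2\eta$, so \eqref{Bhyp} gives $L_0\le B(|z|^2/\eps+\eps|\xi|^2)$. The theorem of sums, with $\delta$ small, yields matrices $X,Y$ satisfying \eqref{sums1} and a quadratic form $L\ge L_0$ such that
\[
X[\xi+z]-Y[\xi]\le L(\xi,z)\le2B\big(|z|^2/\eps+\eps|\xi|^2\big),\qquad \|L^*-\eps D^2\eta\|\le\eps .
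\]
Taking $z=0$ we get $Y\ge X-2B\eps I$. Taking $z=\pm\eps\xi$, with the sign of $\mu$, we get \eqref{Stest} for $|\mu|\ge4B$. Since $\|L^*\|^2\le\eps/4\le1/16$, Lemma \ref{noloss} and Proposition \ref{phase} give
\[
0\ge F(Y,|q|,v(y))-F(X,|P|,u(x))\ge\lambda\eps\tr_XD^2\eta-C\eps,
\]
where $C$ depends only on $B$, $n$ and the quantities in (H2).
\end{proof}

\section{The moving planes and their critical position}\label{sect-planes}

We put the origin at the center of the smallest closed ball containing $\ov\Omega$. A half-space $\{x\cdot e>s\}$, $|e|=1$, is called \emph{admissible} if in it $u$ does not exceed its reflection across $\{x\cdot e=s\}$. Half-spaces disjoint from $\Omega$ are admissible, and admissibility is preserved under limits. So there is a least $R\ge0$ such that all half-spaces with $s\ge R$ are admissible. Considering the plane which bisects the segment $[x,y]$, we obtain
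\begin{equation}\label{twopoint}
u(x)\le u(y)\qquad\mbox{whenever}\qquad \DD(x,y):=|x|^2-|y|^2-2R|x-y|\ge0 .
\end{equation}
If $R=0$, then $u$ is radial and nonincreasing in $|x|$, so $\Omega=\{u>0\}$ is a ball. From now on we assume that $R>0$, and we look for a contradiction.

By the minimality of $R$, after a rotation there are half-spaces $H_j=\{x\cdot e^j>s_j\}$ which are not admissible, with $s_j\to R$ and $e^j\to e_1$. We set
\[
\begin{gathered}
H=\{x_1>R\},\qquad T=\{x_1=R\},\qquad Z=Re_1,\qquad \omega(x)=\frac{x-Z}{|x-Z|},\\
\bar x=(2R-x_1,x_2,\dots,x_n),\qquad v(x)=u(\bar x),\qquad
\CC=\{x\in H\cap\Omega_*:\ u(x)=v(x)\}.
\end{gathered}
\]
Then $U\le u\le v$ in $H$. The planes may have been stopped in three ways:
\begin{itemize}
\item[(i)] $u$ touches $v$ at a point of $H\cap\ov\Omega$;
\item[(ii)] $\partial_1u$ vanishes at a point of $T\cap\ov\Omega$ other than $Z$;
\item[(iii)] the inequality is lost near $Z$.
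\end{itemize}
The next three sections deal with these cases in turn.

The benefit of moving all the planes together is the following. If $x_0\in\CC$, then by \eqref{twopoint} the point $x_0$ maximizes $U$ under the constraint $\DD(\cdot,\bar x_0)\ge0$. Since $D_x\DD(x_0,\bar x_0)=2(x_0-Z)\ne0$, we get
\begin{equation}\label{radial}
Du(x)=-b(x)(x-Z)\qquad\mbox{for all }x\in\CC,
\end{equation}
where $b\ge0$ is continuous on $\CC$.

\section{The contact set}\label{sect-contact}

In this section we exclude case (i). The first proposition replaces the strong comparison principle.

\begin{prop}\label{strong}
The set $\CC\cap\Omega$ is empty.
\end{prop}

\begin{proof}
\emph{Step 1: $\CC\cap\Omega$ is open.} Otherwise, touching $\CC$ from outside with a ball, we find $x_0\in\CC\cap\Omega$ and a smooth function $\psi_0$ such that $\psi_0|_\CC$ has a strict local maximum at $x_0$ and $D\psi_0(x_0)\ne0$. We tilt $\psi_0$ in the gradient variable, in the spirit of the rotation of gradient graphs in \cite{Yu}. For small $\sigma\ne0$, of either sign, let
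\[
\psi_\sigma(y,P)=\psi_0(y)+\sigma P\cdot\omega(y)+\sigma^2|P|^2 .
\]
The function $\psi_\sigma(y,Du(y))$ has a local maximum on $\CC$ at a point $x_\sigma$, with $x_\sigma\to x_0$ as $\sigma\to0$. Fix $\sigma$, put $p_\sigma=Du(x_\sigma)$, and for $K\ge1$ define
\begin{gather*}
\psi=\psi_\sigma-\psi_\sigma(x_\sigma,p_\sigma)-|y-x_\sigma|^2,\qquad J=P-(P\cdot\omega(y))\,\omega(y),\\
\eta=\psi+K\psi^2+K|J|^2 .
\end{gather*}
By \eqref{radial}, $J(y,Du(y))=0$ on $\CC$. So $\eta(y,Du(y))$, restricted to $\CC$, has a strict local maximum at $x_\sigma$, equal to zero. At $(x_\sigma,p_\sigma)$ we have $D\eta=D\psi$, $D_P^2\psi=2\sigma^2I$, and
\[
D^2\eta=D^2\psi+2K\mathcal G,\qquad\mbox{where}\quad \mathcal G(\xi,\pi)=\big(D\psi(\xi,\pi)\big)^2+|DJ(\xi,\pi)|^2 .
\]

We maximize the function $\Xi$ in \eqref{Xi} over a small compact neighborhood of $(x_\sigma,p_\sigma)$. By \eqref{expand}, as $\eps\to0$ the maximum is $o(\eps)$ and the maximum points tend to $(x_\sigma,p_\sigma)$. Hence, for $\eps$ small depending on $K$, Proposition \ref{lin} applies with $B$ independent of $K$. It gives matrices $X_K$ with $\tr_{X_K}\mathcal G\le C/K$.

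Let $K\to\infty$. Every limit of the graphs of the $X_K$ is an $n$-dimensional subspace on which $\mathcal G$ vanishes. Write $\omega=\omega(x_\sigma)$, $b=b(x_\sigma)$, $\zeta=D\psi_0(x_\sigma)$, and let $\perp$ denote the component orthogonal to $\omega$. Using \eqref{radial} we compute
\[
DJ(\xi,\pi)=(\pi+b\xi)^\perp,\qquad D\psi(\xi,\pi)=\zeta\cdot\xi+\sigma'\,\omega\cdot\pi,\qquad \sigma'=\sigma+2\sigma^2p_\sigma\cdot\omega .
\]
So the kernel of $\mathcal G$ is the graph of the matrix
\[
M_\sigma\xi=-b\,\xi^\perp-\frac{\zeta\cdot\xi}{\sigma'}\,\omega,
\]
and therefore $X_K\to M_\sigma$. In particular $M_\sigma$ is symmetric, which means that $\zeta$ is parallel to $\omega$. Passing to the limit in the last two inequalities of Proposition \ref{lin}, we obtain
\[
\FF\Big(-b,\dots,-b,-\frac{\zeta\cdot\omega}{\sigma'},\,|p_\sigma|,\,u(x_\sigma)\Big)=0 .
\]

Since $D\psi_0(x_0)\neq0$, the number $-\zeta\cdot\omega/\sigma'$ tends to $+\infty$ when $\sigma\to0$ from one side, and to $-\infty$ when $\sigma\to0$ from the other. By monotonicity and continuity, the function
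\[
h(\mu)=\FF\big(-b(x_0),\dots,-b(x_0),\mu,|Du(x_0)|,u(x_0)\big)
\]
satisfies $h(1)\le0\le h(0)$. This contradicts (H2).

\emph{Step 2.} Let $S_r^+=\partial B_r(Z)\cap H$. If $x_0\in S_r^+\cap\CC\cap\Omega$, then the set $\{x\in S_r^+\cap\CC:u(x)=u(x_0)\}$ is closed in $S_r^+$. It is also open in $S_r^+$, by Step 1 and \eqref{radial}. Hence $\CC\cap\Omega$ is the union of the half-spheres $S^+_r$ over a bounded open set of radii.

Suppose that this set has a component $(r_0,r_1)$. By \eqref{radial}, in the corresponding half-shell $u$ is a nonincreasing function of $|x-Z|$. So on $S_{r_1}^+$ the functions $u$ and $v$ equal the same constant, which is less than $t_*$. By the maximality of $r_1$, this constant is zero. Thus $u$ vanishes on the whole sphere $\partial B_{r_1}(Z)$, and $\Omega\subset B_{r_1}(Z)$ because $\Omega$ is connected. On the other hand, $\ov\Omega$ contains the closure of $S_{r_1}^+$, and so two antipodal points of that sphere. The smallest ball containing $\ov\Omega$ is then centered at $Z\ne0$, a contradiction.
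\end{proof}

The second proposition replaces the Hopf lemma at a point of internal tangency.

\begin{prop}\label{tangent}
If $c_0>0$, then $\CC$ is empty.
\end{prop}

\begin{proof}
We know that $\CC\subset\partial\Omega$. So by \eqref{radial} we have $Du=V:=-c_0\omega$ on $\CC$. Suppose that $x_0\in\CC$, and set
\[
\nu=Du(x_0)/c_0^2,\qquad \psi(y)=\DD(x_0,\bar y)-|y-x_0|^2 .
\]
Then $\psi(x_0)=0$, and $D\psi(x_0)=-2(x_0-Z)$ is a positive multiple of $\nu$. If $\DD(x_0,\bar y)>0$, then \eqref{twopoint}, applied to points of $\Omega$ close to $x_0$, gives $v(y)>0$. Hence $\psi<0$ on $\CC\setminus\{x_0\}$. For $K\ge1$ and $\theta\in\R$ let
\[
\eta(y,P)=\frac K2|P-V(y)|^2+\big(\psi(y)+K\psi(y)^2-\theta\big)\,\nu\cdot P .
\]
Since $|V|=c_0$, we have $P\cdot D_P\eta-\eta=\frac K2(|P|^2-c_0^2)$.

We maximize $\Xi$ over $|y-x_0|\le\rho$, $|P|\le2c_0$, with $\rho$ small depending on $K$. By \eqref{expand}, for fixed $\theta\ne0$ and small $\eps$ the maximum has the sign of $-\theta$. So there are numbers $\theta=\theta_\eps\to0$ for which the maximum is zero. Again by \eqref{expand}, the corresponding maximum points tend to $(x_0,V(x_0))$. There $P\cdot D_y\eta=V(x_0)\cdot D\psi(x_0)>0$. Thus $|q|>|P|$ for small $\eps$, and Lemma \ref{bdry} shows that $x\in\Omega$ and $v(y)>0$.

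At the limit point $D_y\eta=D\psi(x_0)$, and
\[
D^2\eta[(\xi,\pi)]=K|\pi-DV\xi|^2+2K(D\psi\cdot\xi)^2+D^2\psi[\xi]+2(D\psi\cdot\xi)(\nu\cdot\pi).
\]
Also $u(x)-v(y)=o(\eps)$. So Proposition \ref{lin} applies with $B$ independent of $K$, and gives $X$ with $\tr_XD^2\eta\le C_B$. However $\nu\cdot DV(x_0)\xi=0$, because $|V|$ is constant. Hence \eqref{one}, with $e=\nu/|\nu|$, gives $\tr_XD^2\eta\ge K/C-C$, where $C$ is independent of $K$. This is a contradiction for large $K$.
\end{proof}

\section{The corner situation}\label{sect-corner}

We turn to case (ii). Let $Q\in\Omega_*$, and assume that $Q\in\Omega$ or $c_0>0$. Near an interior point we shall perturb the values of $u$, and near a boundary point its argument. To treat both at once, we set
\begin{equation}\label{nu}
(\nu,\nu_0)=(0,1)\ \mbox{ if }Q\in\Omega,\qquad (\nu,\nu_0)=\big(Du(Q)/c_0^2,\,0\big)\ \mbox{ if }Q\in\partial\Omega .
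\end{equation}
In both cases $Du(Q)\cdot\nu+\nu_0=1$.

\begin{prop}\label{corner}
If in addition $Q\in T$ and $Q\ne Z$, then $\partial_1u(Q)<0$.
\end{prop}

\begin{proof}
Since $u(Q+te_1)\le u(Q-te_1)$ for $t>0$, we have $\partial_1u(Q)\le0$. Suppose that $\partial_1u(Q)=0$. We write points as $x=(x_1,x')$. Then $Q'\ne0$ and $\nu=(0,\nu')$. We shall choose first $\rho$ small, then $K\ge\rho^{-2}$ large, and finally $\eps$ small.

\emph{Step 1: the test function.} Let
\[
a=Q'+\frac{\rho c_0}{2}\,\nu',\qquad \chi(y')=\rho^2-|y'-a|^2 .
\]
With positive constants $A,N$ to be fixed, consider the compact set of parameters
\[
|y'-a|\le2\rho,\qquad 0\le t\le K^{-2},\qquad |\sigma|\le N,\qquad |P|\le N,
\]
where $\sigma\in\R$ and $P\in\R^n$. For $\theta\in[0,\eps]$ define on this set
\begin{gather*}
\varphi=\chi(y')+Kt-A\sigma^2,\qquad E=2e_1+\eps(AP+\varphi\nu),\\
y=(R+\eps A\sigma-t,\ y'),\qquad x=y+tE-\theta\nu,\\
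\Xi=U(x)-u(y)-\Gamma,\qquad \Gamma=\frac{\eps At}2\big(|P|^2-c_0^2\big)+\nu_0(\theta-\eps t\varphi).
\end{gather*}
All the points below lie in $B_{3\rho}(Q)$, where $\frac12\le DU\cdot\nu+\nu_0\le2$.

Put $\hat x=y+2te_1$, $h=8\eps At|\sigma|/|Q'|$ and $\tilde x=\hat x+h\,(0,y'/|y'|)$. Since $|y'|\ge|Q'|/2$, for $t>0$ and small $\eps$ we have
\[
\DD(\tilde x,y)\ge4\eps At\sigma+h|Q'|-\frac{Rh^2}{2t}\ge0 .
\]
By \eqref{twopoint} we get $U(\tilde x)\le u(y)$, and so $U(\hat x)-u(y)\le C\eps At|\sigma|$. We estimate $U(x)-U(\hat x)$ by the mean value theorem and use Young's inequality. This gives
\begin{equation}\label{upper}
\Xi\le\eps t\Big(\hat\gamma\,(\chi+Kt)+C_0A-\frac A4\big(\sigma^2+|P|^2\big)\Big)-\frac\theta2,
\end{equation}
with $\hat\gamma\in[\frac12,2]$ and a constant $C_0\ge1+|Du(Q)|^2$ which is independent of $A,N,\rho,K,\eps$. We now fix $A=\rho^2/(2C_0)$ and $N^2=40C_0$.

For $\theta=\eps$, \eqref{upper} shows that $\max\Xi<0$. For $\theta=0$, take $y'=Q'$, $\sigma=0$ and $P=Du(Q)$. As $\partial_1u(Q)=0$, for small $t>0$ we have
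\[
\Xi=\eps t\Big(\frac A2\big(|P|^2+c_0^2\big)+\chi(Q')\Big)+o(t)>0 .
\]
So we can fix $\theta\in(0,\eps)$ for which $\max\Xi=0$.

The maximum is attained in the interior of the parameter set. Indeed, since $Kt\le\rho^2$, \eqref{upper} gives $\Xi<0$ if $t=0$, $|y'-a|=2\rho$, $|\sigma|=N$ or $|P|=N$. On the face $t=K^{-2}$, the function $\Xi$ converges uniformly to $(U-v)(R+t,y')$ as $\eps\to0$. This limit is negative by Propositions \ref{strong} and \ref{tangent}.

\emph{Step 2: first order conditions.} We work at a maximum point. Differentiation in $P$ gives $P=DU(x)$, so $\gamma:=P\cdot\nu+\nu_0\in[\frac12,2]$. We now freeze $P_1$. Since $x_1-y_1=t(2+\eps AP_1)$, the map $(y',t,\sigma,P')\mapsto(x,y)$ is a local diffeomorphism, and we regard $\Gamma$ as a function of $(x,y)$. Then $D_x\Gamma=P$. Let $q=-D_y\Gamma$. Dots will denote derivatives along a straight line in the parameters $(y',t,\sigma,P')$. Direct computation gives
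\begin{gather}
(q-P)\cdot\dot y=\Big(2P_1+\frac{\eps A}2\big(|P|^2+c_0^2\big)\Big)\dot t+\eps\gamma\,(t\varphi)^{\cdot},\label{first}\\
D^2\Gamma[(\dot x,\dot y)]=\ddot\Gamma-P\cdot\ddot x=\eps At|\dot P|^2-\eps\gamma\,(t\varphi)^{\cdot\cdot}.\label{second}
\end{gather}
Varying $y'$, $\sigma$ and $t$ separately in \eqref{first}, we find
\begin{equation}\label{qP}
q'-P'=\eps\gamma tD\chi,\qquad q_1-P_1=-2\gamma t\sigma,\qquad |q_1+P_1|\le C\eps\rho^2,
\end{equation}
with $C$ independent of $\rho,K,\eps$. Therefore
\[
|q|^2-|P|^2\ge2\eps\gamma t\big(P'\cdot D\chi-C\rho^2\big).
\]

We claim that $x,y\in\Omega$. This is clear if $Q\in\Omega$. Suppose that $Q\in\partial\Omega$ and that one of $x,y$ is not in $\Omega$. The boundary is $C^1$, with inner unit normal $c_0\nu$ at $Q$, so for small $\rho$ we have $(y'-a)\cdot c_0\nu'\le-\rho/4$. As $P$ is close to $c_0^2\nu$, it follows that $P'\cdot D\chi\ge c_0\rho/4$, and hence $|q|>|P|$. Since $\Xi=0$ and $\nu_0=0$, this contradicts Lemma \ref{bdry}.

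The number $\rho$ is now fixed. From here on $C$ may depend on $\rho$, but not on $K$ or $\eps$. By \eqref{qP} and the equality $\Xi=0$,
\begin{equation}\label{lower}
\big||q|-|P|\big|+|u(x)-u(y)|\le C\eps .
\end{equation}

\emph{Step 3: second order conditions.} We have
\[
(t\varphi)^{\cdot\cdot}=2K\dot t^2+2\dot t\,\big(D\chi\cdot\dot y'-2A\sigma\dot\sigma\big)-2t\big(|\dot y'|^2+A\dot\sigma^2\big).
\]
By \eqref{second} and the theorem of sums with $\delta$ small, there are $X,Y$ which satisfy \eqref{sums1} and
\begin{equation}\label{dots}
X[\dot x]-Y[\dot y]\le C\eps t\big(|\dot P|^2+\dot\sigma^2+|\dot y'|^2\big)+C\eps|\dot t|\big(|\dot\sigma|+|\dot y'|\big)-\frac{K\eps}2\dot t^2 .
\end{equation}

Let $e=E/|E|$, and note that $|e-e_1|+\big||E|-2\big|\le C\eps$. Write vectors as $\xi=\xi_ee+\xi^\perp$ with $\xi^\perp\perp e$, and let $O$ be the reflection $\xi\mapsto-\xi_ee+\xi^\perp$. Given $\xi,z\in\R^n$, we choose the line for which $\dot x=\xi+z$ and $\dot y=O\xi$. Set
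\[
\alpha=2\xi_e+z_e,\qquad \mathcal N=|\xi|+\frac{|z_e|}\eps+\frac{|z^\perp|}{\eps t}.
\]
We have
\[
\alpha e+z^\perp=\dot x-\dot y=\dot tE+\eps t\,(A\dot P+\dot\varphi\nu),
\]
and the last vector is orthogonal to $e_1$. Hence
\[
\Big|\dot t-\frac{\alpha}{|E|}\Big|\le C\eps|z^\perp|,\qquad \eps t\,|A\dot P+\dot\varphi\nu|\le C|z^\perp| .
\]
Moreover $\eps A\dot\sigma=\dot y_1+\dot t$ differs from $z_e/2$ by at most $C\eps(|\xi|+|z|)$. It follows that $|\dot\sigma|+|\dot y'|\le C\mathcal N$ and $|\dot P|\le C(\mathcal N+K|\dot t|)$. We replace $Y$ by $OYO$, which does not affect \eqref{sums1}. Since $K^2t\le1$ and $|\alpha|\le2\mathcal N$, \eqref{dots} becomes
\begin{equation}\label{key}
X[\xi+z]-Y[\xi]\le C\eps\big(t\mathcal N^2+|\alpha|\mathcal N\big)-\frac{K\eps}2\dot t^2 .
\end{equation}

\emph{Step 4: conclusion.} We first check the hypotheses of Lemma \ref{noloss}. Taking $z=0$ in \eqref{key} gives $Y\ge X-C\eps I$. Let $d=\min(\eps/t,\,t/\eps)$. Given $\mu\ne0$, let $\pm$ be its sign, and define $S\xi=\xi+z$ by
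\[
(S\xi)^\perp=(1\pm\eps t)\,\xi^\perp,\qquad
(S\xi)_e=\begin{cases}\phantom{-}(1\pm d)\,\xi_e&\mbox{if }t\ge\eps,\\ -(1\pm d)\,\xi_e&\mbox{if }t<\eps.\end{cases}
\]
In the first case $|z_e|=d|\xi_e|$ and $|\alpha|\le3|\xi_e|$. In the second case $|\alpha|=d|\xi_e|$ and $|z_e|\le3|\xi_e|$. As $\eps t\le d$, in both cases \eqref{key} gives
\[
X[S\xi]-Y[\xi]\le C\Big(\eps t|\xi|^2+\frac t\eps z_e^2+\frac\eps t\alpha^2\Big)\le C\big(d\,\xi_e^2+\eps t|\xi^\perp|^2\big).
\]
On the other hand $\mu(|S\xi|^2-|\xi|^2)\ge|\mu|(d\,\xi_e^2+\eps t|\xi^\perp|^2)$. So \eqref{Stest} holds for $|\mu|\ge C$. By Lemma \ref{noloss}, \eqref{sums1} and \eqref{lower},
\begin{equation}\label{small}
\Theta(Y)-\Theta(X)\le C\eps .
\end{equation}

Next we use \eqref{key} with $z\in W=\R e$. Then $\dot t^2\ge\alpha^2/5$ and $\alpha^2\ge2\xi_e^2-z_e^2$. Since $t\le1/K$ and $K\eps\le1$, Young's inequality gives
\[
X[\xi+z]-Y[\xi]\le L(\xi,z):=C\eps|\xi|^2-\frac{K\eps}{10}\xi_e^2+\frac C{K\eps}z_e^2 .
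\]
Here $L^*=K\eps\,(\xi_e^2/10+\pi_e^2/C)-C\eps|\xi|^2$. By Proposition \ref{phase} and \eqref{one},
\[
\Theta(Y)-\Theta(X)\ge\big(K/C-C-CK^2\eps\big)\,\eps .
\]
This contradicts \eqref{small} when $K$ is large and $\eps$ is small.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cont}}\label{sect-proofs}

Let $v_j$ be the reflection of $u$ across $\partial H_j$, and let
\[
N_j=\{x\in H_j:\ u(x)>v_j(x)\}\subset\Omega .
\]
These sets are nonempty, and $\sup_{H_j}(u-v_j)\to0$. Let $\mathcal A$ be the set of all subsequential limits of sequences $x_j\in N_j$. It is a nonempty subset of $\ov H\cap\ov\Omega$.

Every point of $\mathcal A\cap\Omega_*\cap H$ belongs to $\CC$. A point $Q\in T\cap\Omega_*$ with $\partial_1u(Q)<0$ is not in $\mathcal A$, since $U$ decreases in the direction $e^j$ near $Q$ for large $j$. By Propositions \ref{strong}, \ref{tangent} and \ref{corner}, we conclude that
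\begin{equation}\label{where}
\mathcal A\cap\Omega_*\subset\{Z\}\ \mbox{ if }c_0>0,\qquad \mathcal A\cap\Omega_*\subset\{Z\}\cup\partial\Omega\ \mbox{ if }c_0=0 .
\end{equation}
It remains to treat case (iii).

\begin{lemma}\label{center}
Assume that $Z\in\Omega_*$, and that $Z\in\Omega$ or $c_0>0$. Then $Z\notin\mathcal A$.
\end{lemma}

\begin{proof}
Suppose that $Z\in\mathcal A$. We take $K$ large, and then $\rho$ small depending on $K$. Let $G_j=\ov B_\rho(Z)\cap\ov H_j$. By \eqref{where}, along a subsequence we have $U\le v_j$ on $\partial G_j$, while
\[
\eps=\eps_j:=\max_{G_j}\,(U-v_j)
\]
is positive and tends to zero. With $(\nu,\nu_0)$ given by \eqref{nu} for $Q=Z$, and $\theta\in[\frac12,2]$, let
\[
\eta(y,P)=\frac K2|P-Du(Z)|^2+\big(\nu\cdot(y-Z)+K|y-Z|^2-\theta\big)(\nu\cdot P+\nu_0).
\]
As $DU$ is continuous, $|\eta(y,DU(y))+\theta|\le1/4$ in $\ov B_\rho(Z)$.

We maximize the function $\Xi$ in \eqref{Xi}, with $v_j$ in place of $v$, over $y\in G_j$ and $P$ in a large fixed ball. Let $j$ be large. By \eqref{expand}, the maximum is positive for $\theta=\frac12$ and negative for $\theta=2$, and $\Xi<0$ whenever $y\in\partial G_j$. So for some $\theta$ the maximum is zero, and it is attained at an interior point. There $P=DU(x)$ and
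\[
U(x)-v_j(y)=\eps\Big(\frac K2\big(|P|^2-|Du(Z)|^2\big)+\nu_0\big(\theta-K|y-Z|^2\big)\Big).
\]
If $Z\in\partial\Omega$, then $P\cdot D_y\eta$ is close to $1$. Thus $|q|>|P|$, and Lemma \ref{bdry} gives $x\in\Omega$ and $v_j(y)>0$. If $Z\in\Omega$, this is obvious.

Since $\rho$ is small depending on $K$, \eqref{Bhyp} holds with $B$ independent of $K$, and $D^2\eta\ge\frac K2I$. Proposition \ref{lin} gives $nK/2\le C_B$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\Omega_*=\ov\Omega$. If $c_0>0$, then \eqref{where} and Lemma \ref{center} show that $\mathcal A$ is empty, a contradiction.

If $c_0=0$, they show that $\mathcal A\subset\partial\Omega$. We repeat the proof of Lemma \ref{center} with
\[
G_j=\{y\in\ov H_j:\ \dist(y,\partial\Omega)\le\rho\},\qquad \eta=\frac K2|P|^2-\theta .
\]
At the maximum point we have $u(x)-v_j(y)=\eps(\frac K2|P|^2+\theta)\in(0,3\eps)$, so $x\in\Omega$. By Lemma \ref{zero}, $v_j$ is a supersolution in $\R^n$. Proposition \ref{lin} gives a matrix $X$ such that
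\[
K\sum_{i=1}^n\frac{\mu_i(X)^2}{1+\mu_i(X)^2}\le C,\qquad F(X,|Du(x)|,u(x))\ge0 .
\]
Letting $K\to\infty$ and $\rho\to0$ we get $F(0,0,0)\ge0$, which contradicts Lemma \ref{zero}. Hence $R=0$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
We claim that $v_j$ vanishes at some maximum point $x_j$ of $u-v_j$ in $H_j$. Otherwise, for small $\delta>0$, the function $u-v_j+\delta|x|^2$ has a local maximum at a point where $u>v_j>0$. Doubling the variables, we obtain points $x,y$ with $u(x)>v_j(y)$ and matrices $X\le Y-\delta I$ which satisfy \eqref{sums1}. Omitting the variable $p$, we reach the contradiction
\[
0\le F(X,u(x))\le F(X,v_j(y))<F(Y,v_j(y))\le0 .
\]
This proves the claim. Now $u(x_j)=\sup_{H_j}(u-v_j)\to0$, so $\mathcal A$ meets $\partial\Omega\subset\Omega_*$. This contradicts \eqref{where} and Lemma \ref{center}. Hence $R=0$.
\end{proof}

\section{Equations with faster decay}\label{sect-example}

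In this section we prove Theorem \ref{sharp}. We start from a harmonic function with two poles and constant Cauchy data. Domains which carry such functions are well known in potential theory, see for instance \cite{GS}. We then turn the poles into two $C^1$ peaks, at which the ellipticity degenerates.

\subsection{The solution}
Let $\phi(r)=\int_r^1s^{1-n}\,ds$. For small $\alpha$ and small $h\in C^{2,1/2}(S^{n-1})$, let $\Omega_h$ be the domain bounded by the radial graph of $1+h$. Let
\[
G=\phi(|x-\alpha e_1|)+\phi(|x+\alpha e_1|)+G_0,
\]
where $G_0$ is harmonic in $\Omega_h$ and is chosen so that $G=0$ on $\partial\Omega_h$. Then $G>0$ in $\Omega_h$. The restriction of $|DG|-2$ to $\partial\Omega_h$ defines a $C^1$ map of $(h,\alpha)$ into $C^{1,1/2}(S^{n-1})$, which vanishes at $(0,0)$. Its derivative in $h$ at that point is
\[
h\mapsto-2\big(\partial_r\tilde h+(n-1)h\big),
\]
where $\tilde h$ is the harmonic extension of $h$ to the unit ball. This is an isomorphism, by the Schauder theory for the Robin problem. The implicit function theorem therefore gives, for a small $\alpha>0$, a domain $\Omega=\Omega_h$ with $|DG|=2$ on $\partial\Omega$.

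By Green's formula, the mean over $\partial\Omega$ of a harmonic polynomial equals the mean of its values at $\pm\alpha e_1$. If $\Omega$ were a ball, the linear functions would show that it is centered at the origin, and $x_1^2-x_2^2$ would give $\alpha=0$. So $\Omega$ is not a ball.

Now set
\[
a=2-\frac2\beta\in(1,2),\qquad \varrho=\phi^{-1}(G),\qquad u=1-\varrho^a,
\]
with $\varrho=0$ at the poles. Then $u>0$ in $\Omega$, while $u=0$ and $|Du|=2a$ on $\partial\Omega$. Away from the poles $\Delta\varrho=(n-1)|D\varrho|^2/\varrho$, so that
\begin{equation}\label{sing}
\Delta u=-c\,\frac{|Du|^2}{1-u},\qquad c=\frac{a+n-2}{a}.
\end{equation}

Let $r$ be the distance to a pole. Near that pole $G=\phi(r)+G_1$ with $G_1$ smooth. Hence $\varrho=re^{-G_1}$ if $n=2$, and $\varrho=r\,(1+(n-2)r^{n-2}G_1)^{-1/(n-2)}$ if $n\ge3$. In both cases $\varrho=c_1r+O(r^2)$ with $c_1>0$, and this expansion can be differentiated twice. So $u\in C^1(\ov\Omega)$, and as $r\to0$
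\begin{equation}\label{asym}
1-u\asymp r^a,\qquad |Du|\asymp r^{a-1},\qquad -\mu_i(D^2u)\asymp r^{a-2}\quad(1\le i\le n).
\end{equation}

\subsection{The operator}
Let $g(t)=\int_{-\infty}^t(1+s^2)^{-\beta/2}\,ds$, so that $g(t)\asymp|t|^{1-\beta}$ as $t\to-\infty$. We apply $g$ to both sides of \eqref{sing}, and extend each side separately.

By \eqref{asym}, away from the poles the vector $y$ with $y_i=g(\mu_i(D^2u))$ stays in the symmetric convex set
\[
\Sigma=\{y\in(0,g(C)]^n:\ y_i\le Cy_j\mbox{ for all }i,j\},
\]
for some constant $C\ge1$. If $y\in\Sigma$ and $\mu_i=g^{-1}(y_i)$, then $\mu_i\le C$, and the numbers $1+|\mu_i|$ and $1+|\sum_j\mu_j|$ are all comparable. So on $\Sigma$ the partial derivatives of
\[
E(y)=g\Big(\sum_jg^{-1}(y_j)\Big)
\]
lie between two positive constants $\lambda$ and $\Lambda$. Since $\Sigma$ is convex, the formula
\[
E(y)=\inf_{\tilde y\in\Sigma}\Big(E(\tilde y)+\sum_i\big(\Lambda(y_i-\tilde y_i)^+-\lambda(\tilde y_i-y_i)^+\big)\Big)
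\]
extends $E$ to a symmetric function on $\R^n$ with the same bounds on its derivatives.

Next let $f(p,s)=g(-cp^2/(1-s))$ for $s<1$, and $f(0,1)=0$. We claim that $f$ is Lipschitz on the compact set $\mathcal K=\{(|Du(x)|,u(x)):x\in\ov\Omega\}$. It suffices to check this near $(0,1)$. There, by \eqref{asym}, $\mathcal K$ lies in a region $p\ge c_2(1-s)^{1-1/a}$ with $c_2>0$. Our choice of $a$ gives $(2/a-1)(\beta-1)=1$. So in this region $m=p^2/(1-s)$ satisfies $m^{1-\beta}\le C(1-s)$, and
\[
f\le C(1-s),\qquad |\partial_sf|\le\frac{Cm^{1-\beta}}{1-s}\le C,\qquad |\partial_pf|\le\frac{Cm^{1-\beta}}{p}\le C .
\]
Any two points of the region with $s<1$ can be joined within it by two segments parallel to the axes, so the claim follows. We extend $f|_{\mathcal K}$ to a Lipschitz function on $[0,\infty)^2$, and define
\[
\FF(\mu,p,s)=E\big(g(\mu_1),\dots,g(\mu_n)\big)-f(p,s).
\]

This operator satisfies the bounds in Theorem \ref{sharp}. By \eqref{sing}, $u$ is a classical solution away from the poles. At a pole no $C^2$ function touches $u$ from below, because $a<2$. The subsolution inequality also holds there, since for every $\mu$ and all large $t$ we have $\FF(\mu,0,1)\ge E(g(-t),\dots,g(-t))=g(-nt)>0$. So $u$ solves \eqref{princ}, and Theorem \ref{sharp} is proved. \hfill$\Box$

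\begin{remark}
The example relies on the joint dependence of $F$ on $u$ and $|Du|$. It does not decide whether a faster decay can be allowed in the smaller class of equations $F(D^2u,|Du|)+f(u)=0$. Note also that (H2) bounds $\partial\FF/\partial\mu_i$ in terms of $\mu_i$ alone. We do not know whether Theorem \ref{main} remains true when $\Lambda$ is allowed to depend on all the eigenvalues.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{phase}]
For $0\le\tau<1$ define $M_\tau\in\Sn$ by
\[
M_\tau[\xi]=\max_{z\in W}\big(X[\xi+\tau z]-\tau L(\xi,z)\big)
=X[\xi]+\tau\max_{z\in W}\big(2X\xi\cdot z+\tau X[z]-L(\xi,z)\big).
\]
The hypothesis with $\xi=0$ gives $X[z]\le L(0,z)$, so the last bracket is strictly concave in $z$. Hence $M_\tau$ is well defined and smooth in $\tau$, with $M_0=X$. Moreover
\[
X[\xi+\tau z]-\tau L(\xi,z)\le Y[\xi]+L(\xi,\tau z)-\tau L(\xi,z)\le Y[\xi]+(1-\tau)L(\xi,0).
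\]
As $\Theta$ is monotone and continuous, $\limsup_{\tau\to1}\Theta(M_\tau)\le\Theta(Y)$. It remains to estimate the derivative of $\Theta(M_\tau)$.

Let $z$ be the maximizer corresponding to $\xi$, and let $\pi=X(\xi+\tau z)$. The optimality condition says that $z$ is also the maximizer in the definition of $L^*(\xi,\pi)$. Differentiating the two maxima, we get
\[
\frac{d}{d\tau}M_\tau[\xi]=L^*(\xi,\pi),\qquad z=\frac12D_\pi L^*(\xi,\pi),\qquad M_\tau\xi=\pi+\frac\tau2D_\xi L^*(\xi,\pi).
\]
Put $h=\|L^*\|\le1/4$. The vector $(\xi,M_\tau\xi)$ lies in the graph of $M_\tau$, the vector $(\xi+\tau z,\pi)$ lies in the graph of $X$, and both are within distance $h\,|(\xi,\pi)|$ of $(\xi,\pi)$. Consequently the orthogonal projections onto the two graphs differ by at most $C_nh$, and
\[
\Big|\frac d{d\tau}M_\tau[\xi]-L^*(\xi,M_\tau\xi)\Big|\le C_nh^2\,|(\xi,M_\tau\xi)|^2 .
\]
Summing over an orthonormal basis of the graph of $M_\tau$, we obtain
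\[
\frac d{d\tau}\Theta(M_\tau)=\tr\Big((I+M_\tau^2)^{-1}\frac{dM_\tau}{d\tau}\Big)\ge\tr_{M_\tau}L^*-C_nh^2\ge\tr_XL^*-C_nh^2,
\]
where $C_n$ may change from one occurrence to the next. Integration over $(0,1)$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
I.~Birindelli and F.~Demengel.
\newblock Overdetermined problems for some fully non linear operators.
\newblock {\em Comm. Partial Differential Equations}, 38:608--628, 2013.

\bibitem{BNST}
B.~Brandolini, C.~Nitsch, P.~Salani, and C.~Trombetti.
\newblock Serrin-type overdetermined problems: an alternative proof.
\newblock {\em Arch. Ration. Mech. Anal.}, 190:267--280, 2008.

\bibitem{CLN}
L.~Caffarelli, Y.~Y. Li, and L.~Nirenberg.
\newblock Some remarks on singular solutions of nonlinear elliptic equations III: viscosity solutions including parabolic operators.
\newblock {\em Comm. Pure Appl. Math.}, 66:109--143, 2013.

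\bibitem{CG}
B.~Chow and R.~Gulliver.
\newblock Aleksandrov reflection and geometric evolution of hypersurfaces.
\newblock {\em Comm. Anal. Geom.}, 9:261--280, 2001.

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
\newblock User's guide to viscosity solutions of second order partial differential equations.
\newblock {\em Bull. Amer. Math. Soc.}, 27:1--67, 1992.

\bibitem{GM}
J.~A. G\'alvez and P.~Mira.
\newblock Serrin's overdetermined problem for fully nonlinear nonelliptic equations.
\newblock {\em Anal. PDE}, 14:1429--1442, 2021.

\bibitem{GS}
B.~Gustafsson and H.~Shahgholian.
\newblock Existence and geometric properties of solutions of a free boundary problem in potential theory.
\newblock {\em J. Reine Angew. Math.}, 473:137--179, 1996.

\bibitem{HL}
R.~Harvey and H.~B. Lawson.
\newblock Calibrated geometries.
\newblock {\em Acta Math.}, 148:47--157, 1982.

\bibitem{IL}
H.~Ishii and P.-L. Lions.
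\newblock Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
\newblock {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{MS}
C.~Mooney and O.~Savin.
\newblock Non $C^1$ solutions to the special Lagrangian equation.
\newblock arXiv:2303.14282, 2023.

\bibitem{NV}
N.~Nadirashvili and S.~Vl\u{a}du\c{t}.
\newblock Singular solution to special Lagrangian equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1179--1188, 2010.

\bibitem{Re}
W.~Reichel.
\newblock Radial symmetry for an electrostatic, a capillarity and some fully nonlinear overdetermined problems on exterior domains.
\newblock {\em Z. Anal. Anwendungen}, 15:619--635, 1996.

\bibitem{Se}
J.~Serrin.
\newblock A symmetry problem in potential theory.
\newblock {\em Arch. Ration. Mech. Anal.}, 43:304--318, 1971.

\bibitem{SS}
L.~Silvestre and B.~Sirakov.
\newblock Overdetermined problems for fully nonlinear elliptic equations.
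\newblock {\em Calc. Var. Partial Differential Equations}, 54:989--1007, 2015. arXiv:1306.6673.

\bibitem{Si}
B.~Sirakov.
\newblock Overdetermined problems for nonsmooth fully nonlinear elliptic equations.
\newblock arXiv:2612.35799, 2026.

\bibitem{Yu}
Y.~Yuan.
\newblock A Bernstein problem for special Lagrangian equations.
\newblock {\em Invent. Math.}, 150:117--125, 2002.

\end{thebibliography}

\end{document}
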